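\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\dto}{\overset{d}{\rightarrow}}
\newcommand{\pto}{\overset{p}{\rightarrow}}

\begin{document}
\title[Functional Inequalities over the Full Bandwidth Range]{Testing Functional Inequalities over the Full Bandwidth Range with Finite Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Song and Whang (2013) test inequalities on regression functions with a one-sided $L_p$ functional of kernel estimators. Their central limit theorem assumes $2p+2$ moments and $nh^{2d}\to\infty$, and their test assumes $nh^{3d}\to\infty$. We give the same functional an exactly unbiased centering, built from leave-one-out statistics and the solution of Stein's equation. For every $p\ge1$, the resulting feasible statistic is asymptotically standard normal under second moments whenever $h\to0$ and $nh^d\to\infty$. For nondegenerate designs, the necessary and sufficient condition on a vanishing bandwidth is $n^2h^d\to\infty$. Size is controlled uniformly over the composite null, with error $O(h^{d/2}+(n^2h^d)^{-1/2})$ under fourth moments, and the power against $n^{-1/2}$-alternatives is unchanged. We also find the exact bandwidth range of the original centering.

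\medskip
\noindent\textsc{Key words.} Conditional moment inequalities, $L_p$ norm, leave-one-out, Stein's equation, Berry--Esseen bound, uniform size control.

\noindent\textsc{JEL Subject Classification.} C12, C14.

\noindent\textsc{AMS Subject Classification.} 62G10, 62G20, 60F05.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_i,X_i)$, $i=1,\dots,n$, be independent copies of $(Y,X)\in\mathbf R^J\times\mathbf R^d$, where $X$ has density $f$. Put $m_j(x)\equiv\E[Y_j|X=x]$ and $g_j\equiv m_jf$. For a domain $\mathcal X\subset\mathbf R^d$, we consider
\begin{equation}\label{null}
\begin{split}
H_0&:\ m_j(x)\le0\text{ for all }x\in\mathcal X\text{ and all }j\le J,\text{ against}\\
H_1&:\ m_j(x)>0\text{ for some }x\in\mathcal X\text{ and some }j\le J.
\end{split}
\end{equation}
Sign restrictions on conditional treatment effects and conditional moment inequality models have this form. We call a distribution \emph{least favorable} if every $g_j$ vanishes almost everywhere on $\mathcal X$.

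Lee, Song and Whang (2013; LSW hereafter) base a test of \eqref{null} on
\[
\Gamma_n\equiv n^{p/2}h^{(p-1)d/2}\sum_{j=1}^J\int\hat g_{jn}(x)_+^p\,w_j(x)dx,\qquad
\hat g_{jn}(x)\equiv\frac1{nh^d}\sum_{i=1}^nY_{ji}K\Big(\frac{x-X_i}h\Big).
\]
Here $1\le p<\infty$, $v_+\equiv\max\{v,0\}$, $K$ is a kernel, $h\to0$ is a bandwidth and $w_j\ge0$ is a weight. They center $\Gamma_n$ at the mean it would have if $\hat g_{jn}$ were Gaussian. Their Theorem 1 gives asymptotic normality in the least favorable case under $2p+2$ conditional moments and $nh^{2d}\to\infty$. Their Theorem 2, in which the centering is estimated, assumes $nh^{3d}\to\infty$. This excludes the customary bandwidth $h\asymp n^{-1/(d+4)}$ for every $d\ge2$.

The natural conditions would be those under which $\hat g_{jn}(x)$ is itself asymptotically normal, namely finite variances and $nh^d\to\infty$. Under these conditions the LSW test can reject a true null with probability tending to one (Theorem \ref{t:old}). This paper constructs a centering under which they do suffice.

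The resulting test has the following properties. First, its centering is exactly unbiased in the least favorable case, at every sample size and without smoothness conditions. Second, its statistic is asymptotically standard normal whenever $nh^d\to\infty$, with two moments for every $p$. For $p=1$ and bounded weights, $\E Y_j^2<\infty$ suffices, with an arbitrary density $f$. Third, for nondegenerate designs, normality holds if and only if $n^2h^d\to\infty$, so it persists when most kernel windows are empty. Fourth, size is controlled uniformly over the composite null, at a rate that contains no term in $1/(nh^d)$. Finally, the power against $n^{-1/2}$-alternatives is that of the LSW test.

Section \ref{s:lit} reviews related work. Section \ref{s:main} defines the test and states its properties. Section \ref{s:old} returns to the original statistics and sharpens Theorems 1 and 2 of LSW. Section \ref{s:proofs} contains the proofs.

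\section{Related Literature}\label{s:lit}

The proofs in LSW use the Poissonization method of Beirlant and Mason (1995) and Gin\'e, Mason and Zaitsev (2003). Later work on one-sided functionals keeps that method and similar restrictions. Chang, Lee and Whang (2015) treat conditional treatment effects, and Owusu (2026) treats pairwise differences of kernel estimators. Both assume $nh^{3d}\to\infty$. Lee, Song and Whang (2018) prove uniform validity of a bootstrap test for a much larger class of inequalities, under conditions that include $nh^{2d}\to\infty$ and more than $2p$ moments. They also gain power by estimating the set on which the inequalities bind, which we do not attempt. Other statistics for \eqref{null} are studied by Andrews and Shi (2013), Chernozhukov, Lee and Rosen (2013) and Chetverikov (2018).

Our construction draws on several known ideas. For quadratic kernel statistics, deleting the diagonal removes the bias (Zheng, 1996), and the condition $n^2h^d\to\infty$ is familiar from $U$-statistics of close pairs (Jammalamadaka and Janson, 1986). The function $v_+^p$ has no diagonal to delete. However, Hoeffding (1977) showed that the symmetric unbiased estimators of zero under a zero-mean restriction are sums of observations multiplied by functions of the remaining observations. Zhu and Duchi (2026) use such sums, with nonnegative multipliers, to certify tests for a nonnegative mean. We use the equation of Stein (1972) to find nonnegative multipliers for which the sum reproduces $\Gamma_n-\E\Gamma_n$. Our variance estimator is of the spatial type in Conley (1999). In place of Poissonization, we use the normal approximation of Chen and Shao (2004) and a theorem of Witsenhausen (1975).

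\section{Test Statistics and Asymptotic Properties}\label{s:main}

\subsection{An Informal Description of the Test Statistic}

Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$, and put $c_p\equiv\E Z_+^p$. The function
\[
\psi(z)\equiv\frac1{\phi(z)}\int_z^\infty(u_+^p-c_p)\phi(u)du
\]
solves Stein's equation
\begin{equation}\label{stein}
z\psi(z)-\psi'(z)=z_+^p-c_p .
\end{equation}
It is strictly positive, because the integral vanishes at $z=\pm\infty$ and first increases and then decreases.

Take $J=1$, and write $\sqrt{nh^d}\,\hat g_{1n}(x)$ as a sum $S=\sum_iy_i$ of small independent terms. Let $V^2=\sum_iy_i^2$. The numerator of the feasible LSW statistic integrates $S_+^p-c_pV^p$ over $x$. In the least favorable case this integrand has a small but nonzero mean, which the normalization multiplies by $h^{-d/2}$. Consider instead
\[
\sum_iy_iV_{(i)}^{p-1}\psi(S_{(i)}/V_{(i)}),
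\]
where the subscript $(i)$ means that observation $i$ is left out. By independence and positivity of $\psi$, its mean has the sign of $\E S$ and vanishes when $\E S=0$. On the other hand, with $z=S/V$, a Taylor expansion shows that it is close to $V^p\{z\psi(z)-\psi'(z)\}=S_+^p-c_pV^p$. The new integrand thus has the same fluctuations as the old one and no bias.

\subsection{Test Statistics and Asymptotic Validity}

On $\mathbf R^d$, $|\cdot|$ denotes the maximum norm.

\begin{assumption}\label{a:K}
(i) $K$ is bounded and measurable, vanishes outside $[-1/2,1/2]^d$, and integrates to one. (ii) Each $w_j\ge0$ is square integrable, and $\cS_j\equiv\{w_j>0\}$ is bounded. For some $\varepsilon>0$, the open $\varepsilon$-neighborhood $\cS_j^\varepsilon$ of $\cS_j$ lies in $\mathcal X$.
\end{assumption}

We always take $h<\varepsilon$. Replacing $Y_j$ by $Y_j1\{X\in\cS_j^\varepsilon\}$ then changes no statistic, and we make this replacement throughout. Define
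\begin{gather*}
r_{j,q}(x)\equiv\E[|Y_j|^q|X=x]f(x),\qquad \rho_{jn}^2(x)\equiv h^{-d}\E\big[Y_j^2K^2((x-X)/h)\big],\\
\rho_{jk}(x)\equiv\E[Y_jY_k|X=x]f(x)\int K^2,\qquad\rho_j^2\equiv\rho_{jj}.
\end{gather*}
Let $\cP$ be a class of distributions of $(Y,X)$.

\begin{assumption}\label{a:mom}
(i) Each $Y_j^2$ is uniformly integrable over $\cP$. (ii) For each $j$, either $r_{j,2}$ is bounded uniformly over $\cP$, or $w_j$ is bounded and the functions $r_{j,2}^p$, $P\in\cP$, are uniformly Lebesgue integrable. (iii) $\inf_{P\in\cP}\sum_j\int(r_{j,2}\wedge1)w_j>0$.
\end{assumption}

For a single distribution and bounded weights, Assumption \ref{a:mom} says only that each $\int r_{j,2}^p$ is finite and that some $Y_jw_j(X)$ is not almost surely zero. For $p=1$, the first requirement is $\E Y_j^2<\infty$. The next assumption is used only when $nh^d$ does not diverge.

\begin{assumption}\label{a:sparse}
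$K\ge0$, and there are $c,C>0$ such that the following hold for all $P\in\cP$ and $x\in\bigcup_j\cS_j^\varepsilon$: $c\le f(x)\le C$; $\max_j\E[Y_j^2|X=x]\le C$; and the covariance matrix of $(Y_j:x\in\cS_j^\varepsilon)$ given $X=x$ has no eigenvalue below $c$.
\end{assumption}

Fix any constant $B>0$. For a nonzero vector $y=(y_1,\dots,y_n)$, define
\[
S\equiv\sum_iy_i,\quad V^2\equiv\sum_iy_i^2,\quad\bar V^2\equiv\sum_i(y_i^2\wedge B^2),\quad W(y)\equiv\bar V^{p-1}\psi(S/V),
\]
and put $W(0)\equiv0$. The cap $B$ is what allows two moments to suffice for large $p$. It drops out when $p=1$. With $y^{(i)}$ denoting $y$ with its $i$th entry set to zero, let
\[
G(y)\equiv\sum_iy_iW(y^{(i)}).
\]
Put
\[
\lambda\equiv nh^d,\qquad\theta\equiv(\lambda\wedge1)^2,\qquad N_n\equiv\theta h^{-d}=\min\{h^{-d},n^2h^d\}.
\]
Let $S_j(x)$, $V_j(x)$ and $G_j(x)$ be the values of $S$, $V$ and $G$ at the vector $y_j(x)$ with entries
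\[
y_{ji}(x)\equiv(\lambda\vee1)^{-1/2}Y_{ji}K((x-X_i)/h).
\]
With $H\equiv\sum_jG_jw_j$, define
\[
U_n\equiv\frac1{\sqrt{\theta h^d}}\int H(x)dx,\qquad
\hat v_n\equiv\frac1{\theta h^d}\iint_{|x-x'|\le h}H(x)H(x')dxdx'.
\]
The test statistic is
\begin{equation}\label{stat}
\tilde T_n\equiv U_n/|\hat v_n|^{1/2},
\end{equation}
where $0/0=0$ and any other ratio with zero denominator is $\pm\infty$. The test rejects $H_0$ when $\tilde T_n>z_{1-\alpha}\equiv\Phi^{-1}(1-\alpha)$, where $0<\alpha\le1/2$. In effect, it centers $\Gamma_n$ at the estimate $\Gamma_n-U_n$.

The limiting variance is the one found by LSW. Let $\gamma(s)$ be the covariance of $Z_+^p$ and $(Z')_+^p$ for a standard normal pair with correlation $s$, and put
\begin{equation}\label{sigma}
\omega(s)\equiv\int_{[-1,1]^d}\gamma\Big(s\frac{\int K(z)K(z+u)dz}{\int K^2}\Big)du,\qquad
\sigma^2\equiv\sum_{j,k}\int\omega\Big(\frac{\rho_{jk}}{\rho_j\rho_k}\Big)\rho_j^p\rho_k^pw_jw_k .
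\end{equation}
The last integrand is zero where $\rho_j\rho_k=0$.

\begin{theorem}\label{t:clt}
Suppose that Assumptions \ref{a:K}--\ref{a:mom} hold, that $P\in\cP$ is least favorable, and that $h\to0$. Then $\E U_n=0$ and $\E\hat v_n=\Var(U_n)$ for every $n$.

\textup{(i)} If $nh^d\to\infty$, then $0<\sigma^2<\infty$, $U_n\dto N(0,\sigma^2)$ and $\hat v_n\pto\sigma^2$. In particular, $\tilde T_n\dto N(0,1)$.

\textup{(ii)} If Assumption \ref{a:sparse} holds, then $\tilde T_n\dto N(0,1)$ if and only if $n^2h^d\to\infty$.
\end{theorem}

Part (i) needs neither the lower bound on $r_{j,2}$ nor the positive definiteness condition that LSW impose. We now turn to the composite null. Let $\cP_0$ consist of the members of $\cP$ that satisfy $H_0$, and let $\cP_{00}$ consist of the least favorable ones. The bandwidth condition is
\begin{equation}\label{band}
h\to0,\text{ and either }nh^d\to\infty,\text{ or Assumption \ref{a:sparse} holds and }n^2h^d\to\infty.
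\end{equation}

\begin{theorem}\label{t:size}
Suppose that Assumptions \ref{a:K}--\ref{a:mom} and \eqref{band} hold and that $K\ge0$. Then there is a sequence $\epsilon_n\to0$ such that
\[
\sup_{P\in\cP_0}P\{\tilde T_n>z_{1-\alpha}\}\le\alpha+\epsilon_n,\qquad
\sup_{P\in\cP_{00}}\big|P\{\tilde T_n>z_{1-\alpha}\}-\alpha\big|\le\epsilon_n .
\]
If the $w_j$ are bounded, and the $r_{j,2}$ and $r_{j,4}$ are bounded uniformly over $\cP$, then one can take
\[
\epsilon_n=O\big(h^{d/2}+(n^2h^d)^{-1/2}\big).
\]
\end{theorem}

This rate is $N_n^{-1/2}$, and $N_n$ is the order of the number of disjoint windows that contain at least two observations.

\subsection{Consistency and Local Asymptotic Power}

Our results for bounded $nh^d$ concern size only. For power we assume $nh^d\to\infty$.

\begin{theorem}\label{t:power}
Suppose that Assumptions \ref{a:K}--\ref{a:mom} hold, $h\to0$ and $nh^d\to\infty$.

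\textup{(i)} Fix $P\in\cP$ with bounded $g_j$ and $\sum_j\int(g_j)_+^pw_j>0$. Then $P\{\tilde T_n>z_{1-\alpha}\}\to1$.

\textup{(ii)} Let $P_n\in\cP$ have $g_j=n^{-1/2}\delta_j$ for fixed bounded functions $\delta_j$. Suppose that the functions $\rho_{jk}$ of $P_n$ converge in $L_1$ to limits, again denoted by $\rho_{jk}$, with $\rho_j>0$ almost everywhere on $\cS_j$. Then
\[
P_n\{\tilde T_n>z_{1-\alpha}\}\to1-\Phi\Big(z_{1-\alpha}-\frac{c_{p+1}}\sigma\sum_j\int\delta_j\rho_j^{p-1}w_j\Big).
\]
\end{theorem}

Since $c_2=1/2$ and $c_3=\sqrt{2/\pi}$, this is the power function in Theorem 4 of LSW, which covers $p\in\{1,2\}$.

\section{Comparison with the Original Statistics}\label{s:old}

Let $\hat\rho_{jk}(x)\equiv(nh^d)^{-1}\sum_iY_{ji}Y_{ki}K^2((x-X_i)/h)$, and put
\[
a_n\equiv c_ph^{-d/2}\sum_j\int\rho_{jn}^pw_j,\qquad\hat a_n\equiv c_ph^{-d/2}\sum_j\int\hat\rho_{jj}^{p/2}w_j.
\]
Define $\sigma_n^2$ by replacing the factor $\rho_j^p\rho_k^p$ in \eqref{sigma} with $\rho_{jn}^p\rho_{kn}^p$. Define $\hat\sigma_n^2$ by replacing every $\rho_{jk}$, including $\rho_{jj}=\rho_j^2$, with $\hat\rho_{jk}$. The statistics in Theorems 1 and 2 of LSW are
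\[
T_n\equiv(\Gamma_n-a_n)/\sigma_n\quad\text{and}\quad\hat T_n\equiv(\Gamma_n-\hat a_n)/\hat\sigma_n.
\]

\begin{theorem}\label{t:old}
Suppose that Assumption \ref{a:K} holds, $\sum_j\int w_j>0$, $h\to0$ and $nh^d\to\infty$. In \textup{(i)--(iii)}, let $P$ be least favorable, with each $r_{j,2}$ bounded and bounded away from zero on $\cS_j^\varepsilon$.

\textup{(i)} If the $r_{j,2p}$ are bounded, then $\Gamma_n-\E\Gamma_n-U_n\to0$ in mean square.

\textup{(ii)} Let $q\equiv\max\{3,4p/(p+1)\}$. If the $r_{j,q}$ are bounded and $nh^{2d}\to\infty$, then both $T_n$ and $\hat T_n$ equal $\tilde T_n+o_P(1)$, and so converge to $N(0,1)$. If $K\ge0$ and $P$ is only required to satisfy $H_0$, the same conditions give $\limsup_nP\{\hat T_n>z_{1-\alpha}\}\le\alpha$.

\textup{(iii)} If $p=1$, the $r_{j,4}$ are bounded and $nh^{3d/2}\to\infty$, then both $T_n$ and $\hat T_n$ equal $\tilde T_n+o_P(1)$.

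\textup{(iv)} Put $\xi_n\equiv(nh^{2d})^{-1/2}$ if $p>1$ and $\xi_n\equiv(nh^{3d/2})^{-1}$ if $p=1$. For each $p$ and $d$ there is a least favorable example, with uniform $X$ and all $r_{1,q}$ bounded, in which
\[
\hat T_n=\tilde T_n+(\kappa+o_P(1))\xi_n+o_P(1),\qquad T_n=\tilde T_n+(\kappa'+o(1))\xi_n+o_P(1)
\]
for constants $\kappa>0$ and $\kappa'\ne0$.
\end{theorem}

Part (i) shows that $\Gamma_n-U_n$ estimates the exact mean $\E\Gamma_n$ with no bias and vanishing variance. Part (ii) reduces the $2p+2$ moments of LSW to fewer than four for every $p$, and it replaces $nh^{3d}\to\infty$ by $nh^{2d}\to\infty$. By (iv), the bandwidth conditions in (ii), for $p>1$, and in (iii) cannot be weakened. For instance, if $p>1$, $d\ge5$ and $h\asymp n^{-1/(d+4)}$, then in the example the test based on $\hat T_n$ has limiting rejection probability one. The test based on $\tilde T_n$ has limiting rejection probability $\alpha$.

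\section{Proofs}\label{s:proofs}

\subsection{A Roadmap for the Proof of Theorem \ref{t:clt}}

\noindent\emph{Step 1.} Lemma \ref{l:exp} is a deterministic expansion of $G$. Lemmas \ref{l:mom} and \ref{l:ui} deduce uniform square integrability of $H$ from second moments.

\noindent\emph{Step 2.} Given the design $\X\equiv(X_1,\dots,X_n)$, the statistic $U_n$ is a sum of locally dependent variables. They are exactly centered in the least favorable case. Lemma \ref{l:local} controls sums of local functions of the sample, and Lemma \ref{l:clt} gives a conditional central limit theorem.

\noindent\emph{Step 3.} Lemma \ref{l:dense} identifies the variance and bounds it from below when $\lambda\to\infty$. Lemma \ref{l:sparse} bounds it from below when $\lambda=O(1)$.

Constants $c,C>0$ may change from line to line. They do not depend on $n$, $x$ or $P\in\cP$. We omit $j$ and $x$ when they are fixed.

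\subsection{Technical Lemmas and the Proof of Theorem \ref{t:clt}}

Put $Q(y)\equiv\bar V(1+S_+/V)$ and $Q(0)\equiv0$. Let $Q_*$ be the largest of $Q(y),Q(y^{(1)}),\dots,Q(y^{(n)})$.

\begin{lemma}\label{l:exp}
Let $y\ne0$, $e_i\equiv y_i/V$ and $\bar e_i\equiv(|y_i|\wedge B)/\bar V$. Then $W(y^{(i)})\le CQ_*^{p-1}$ and
\[
\big|G-(\bar V/V)^{p-1}(S_+^p-c_pV^p)\big|\le CQ_*^{p-1}\sum_i|y_i|(e_i^2+\bar e_i^2).
\]
Consequently $|G|\le CQ_*^{p-1}(S_++V)$. If $\max_i|y_i|\le B$, then
\begin{equation}\label{exp}
|G-(S_+^p-c_pV^p)|\le C(S_++V)^{p-1}\sum_i\frac{|y_i|^3}{V^2}\le C(S_++V)^{p-1}\max_i|y_i|.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\psi(z)=c_p\int_0^\infty e^{zt-t^2/2}dt\quad(z\le0),\qquad
\psi(z)=\int_0^\infty\{(z+t)^p-c_p\}e^{-zt-t^2/2}dt\quad(z\ge0).
\]
For $k=0,1,2$, differentiation under the integral gives $|\psi^{(k)}(z)|\le C|z|^{-1-k}$ for $z\le-1$ and $|\psi^{(k)}(z)|\le Cz^{p-1-k}$ for $z\ge1$. By \eqref{stein}, $\psi'$ is Lipschitz on $[-1,1]$. Hence, with $\psi''$ defined for $z\ne0$,
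\begin{equation}\label{psib}
\psi(z)+(1+|z|)|\psi'(z)|+|\psi''(z)|\le C(1+z_+)^{p-1}.
\end{equation}
This gives the bound on $W$. With $z=S/V$, we claim that
\begin{equation}\label{one}
\big|W(y^{(i)})-\bar V^{p-1}\{\psi(z)-e_i\psi'(z)\}\big|\le CQ_*^{p-1}(e_i^2+\bar e_i^2).
\end{equation}
If $|e_i|>1/2$ or $\bar e_i>1/2$, this holds because each term on the left is at most $CQ_*^{p-1}$. Otherwise,
\begin{equation}\label{Wi}
W(y^{(i)})=\bar V^{p-1}(1-\bar e_i^2)^{(p-1)/2}\psi\big((z-e_i)/(1-e_i^2)^{1/2}\big).
\end{equation}
By the bound on $z\psi'(z)$ in \eqref{psib}, the last factor differs from $\psi(z-e_i)$ by at most $Ce_i^2(1+z_+)^{p-1}$. By the bound on $\psi''$, the same is true of $\psi(z-e_i)$ and $\psi(z)-e_i\psi'(z)$. The middle factor is $1+O(\bar e_i^2)$. This proves \eqref{one}.

Multiply by $y_i$ and sum. By \eqref{stein}, the main term is
\[
\bar V^{p-1}V\{z\psi(z)-\psi'(z)\}=(\bar V/V)^{p-1}(S_+^p-c_pV^p).
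\]
The bound on $|G|$ follows because $\sum e_i^2=\sum\bar e_i^2=1$. If $\max|y_i|\le B$, then $\bar V=V$, $\bar e_i=|e_i|$ and $Q_*\le2(S_++V)$, which gives \eqref{exp}.
\end{proof}

Now fix $j$ and $x\in\cS_j$, take $y=y_j(x)$, and write $\rho_n=\rho_{jn}(x)$. Define
\begin{gather*}
b=b_j(x)\equiv\{1+\rho_n^2+(\E S)_+^2\}^{1/2},\qquad L_t\equiv\sum_i|y_i|1\{|y_i|>t\},\\
\tau_k(t)\equiv(\lambda\wedge1)^{-1}\sum_i\E[|y_i|^k1\{|y_i|>t\}].
\end{gather*}
For $k\ge2$,
\begin{equation}\label{tau}
\tau_k(t)\le h^{-d}\E\big[|Y_jK((x-X)/h)|^k1\{\|K\|_\infty|Y_j|>t\}\big].
\end{equation}
The \emph{window} of $x$ is the set $\{x':|x'-x|\le h/2\}$.

\begin{lemma}\label{l:mom}
\textup{(i)} Let $\lambda\ge1$. There is a random variable $R\ge1$ such that, for all $k\ge0$ and all measurable $u\ge0$,
\begin{equation}\label{R}
\E R^k\le C_k,\qquad\E\Big[R^k\sum_iu(y_i)\Big]\le C_k\sum_i\E u(y_i).
\end{equation}
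Moreover, for $t\ge b$ and $k\ge1$,
\begin{equation}\label{env}
Q_*\le CbR^2,\qquad S_++V\le3bR+2L_b,\qquad L_t^k\le R^{k-1}\sum_i|y_i|^k1\{|y_i|>t\}.
\end{equation}

\textup{(ii)} Let $\lambda\ge1$ or let Assumption \ref{a:sparse} hold. For each $t\ge1$, we have $|G|\le G'+G''$ for nonnegative variables satisfying
\[
\E(G')^k\le C_k\theta t^kb^{pk},\qquad\E(G'')^k\le C_k\theta b^{(p-1)k}\tau_k(t)\qquad(k\ge2).
\]
In particular, $\E G^2\le C\theta b^{2p}$.
\end{lemma}

\begin{proof}
(i) Let $\nu$ be the number of entries with $|y_i|>b$. Let $S'$ and $V'$ be $S$ and $V$ computed from the other entries. Put
\[
R\equiv1+\nu+|S'-\E S'|/b+V'/b.
\]
Since $\sum\E y_i^2\le b^2$, both $\nu$ and $(V'/b)^2$ are sums of independent $[0,1]$-valued variables with total mean at most one. Also, $(S'-\E S')/b$ is a sum of independent centered variables that are bounded by two and have total variance at most one. Rosenthal's inequality gives $\E R^k\le C_k$. Replacing $y_i$ by an independent copy changes $R$ by at most four. Thus $R\le5R_i$, where $R_i$ has the law of $R$ and is independent of $y_i$. This proves \eqref{R}.

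Next, $\E S'\le\E S+\rho_n^2/b\le2b$, so $S'\le2bR$. This gives the second bound in \eqref{env}, and H\"older's inequality gives the third. For each of the vectors $y$ and $y^{(i)}$, the Cauchy--Schwarz inequality shows that the sum of the entries is at most $3bR$ plus $\sqrt\nu$ times the Euclidean norm. The capped norm never exceeds the Euclidean norm, so $Q_*\le\bar V(1+\sqrt\nu)+3bR$. Since $\bar V\le V'+B\sqrt\nu$, the first bound follows.

(ii) If $\lambda\ge1$, then $L_b\le tbR+L_{tb}$. Lemma \ref{l:exp} gives $|G|\le C(bR^2)^{p-1}(tbR+L_{tb})$, and we apply (i) to the two terms.

If $\lambda<1$, let $\nu_0$ be the number of design points in the window of $x$. It is binomial with mean at most $C\lambda$, so
\begin{equation}\label{count}
\E[\nu_0^k1\{\nu_0\ge l\}]\le C_k\lambda^l,\qquad l=1,2.
\end{equation}
Since $\bar V\le B\sqrt{\nu_0}$ and $|S|/V\le\sqrt{\nu_0}$, and likewise for $y^{(i)}$, we have $W(y^{(i)})\le C\nu_0^{p-1}$. Also $G=0$ unless $\nu_0\ge2$. Take
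\[
G'=Ct\nu_0^p1\{\nu_0\ge2\},\qquad G''=C\nu_0^{p-1}L_t1\{\nu_0\ge2\}.
\]
The bound for $G'$ is \eqref{count} with $l=2$. If $\nu_0^{(i)}$ is the count without observation $i$, then
\[
\E(G'')^k\le C\sum_i\E[|y_i|^k1\{|y_i|>t\}]\,\E[(1+\nu_0^{(i)})^{pk-1}1\{\nu_0^{(i)}\ge1\}]\le C\lambda^2\tau_k(t).
\]
The last assertion follows from $\tau_2(1)\le\rho_n^2\le b^2$.
\end{proof}

Lemmas \ref{l:ui} and \ref{l:clt}--\ref{l:sparse} concern an arbitrary sequence $P=P_n\in\cP$, under Assumptions \ref{a:K}--\ref{a:mom}, condition \eqref{band}, and
\begin{equation}\label{stand}
\max_j\sup_{x\in\cS_j}(\E S_j(x))_+\to0 .
\end{equation}
Condition \eqref{stand} holds in the least favorable case, under $H_0$ if $K\ge0$, and under the local alternatives of Theorem \ref{t:power}.

We record two consequences of the identity $\rho_{jn}^2(x)=\int r_{j,2}(x-uh)K^2(u)du$. First, $\int_{\cS_j}b_j^2\le C$, and Assumption \ref{a:mom}(ii) and Jensen's inequality show that
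\begin{equation}\label{bui}
b_j^{2p}w_j^2\text{ is uniformly Lebesgue integrable.}
\end{equation}
Second, there is an $\epsilon\in(0,1)$ such that, for each large $n$ and some $j$,
\begin{equation}\label{mass}
\{x:\rho_{jn}(x)\ge\epsilon,\ w_j(x)\ge\epsilon\}\text{ has measure at least }\epsilon .
\end{equation}
To see this, note that $\int K^2\ge1$. Hence $\rho_{jn}^2\wedge1$ is at least the average of $(r_{j,2}\wedge1)(x-uh)$ under the density $K^2/\int K^2$. Continuity of translation in $L_1$, applied to $w_j$, gives $\int(\rho_{jn}^2\wedge1)w_j\ge\int(r_{j,2}\wedge1)w_j-o(1)$. If \eqref{mass} fails for $j$, the left side is at most $C\sqrt\epsilon$. So Assumption \ref{a:mom}(iii) yields \eqref{mass}.

\begin{lemma}\label{l:ui}
We have $\theta^{-1}\int\E H^2=O(1)$ and
\[
\lim_{s\to\infty}\limsup_n\theta^{-1}\int\E(|H|-s)_+^2=0.
\]
\end{lemma}

\begin{proof}
It suffices to treat one term $Gw$ of $H$. The first claim follows from Lemma \ref{l:mom}(ii) and \eqref{bui}. For the same reason, the set where $b>l$ or $w>l$ contributes uniformly little as $l\to\infty$. Elsewhere,
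\[
(|G|w-s)_+^2\le2l^4(G')^4/s^2+2l^2(G'')^2,
\]
so the contribution is at most $C_l\{t^4/s^2+\int\tau_2(t)dx\}$. By \eqref{tau} and Assumption \ref{a:mom}(i), the last integral tends to zero as $t\to\infty$, uniformly in $n$. Let $s$, $t$ and $l$ tend to infinity in this order.
\end{proof}

Partition $\mathbf R^d$ into the cells $I_\bk\equiv h(\bk+[0,1)^d)$, $\bk\in\mathbb Z^d$, and put $I_\bk^*\equiv h(\bk+[-3/2,5/2)^d)$. Let $O_{i\bk}$ equal $(Y_i,X_i)$ if $X_i\in I_\bk^*$, and a dummy symbol otherwise. A finite family $(F_\bk)$ is \emph{local} if each $F_\bk$ is a function of $(O_{i\bk})_{i\le n}$. Given $\X$, a local family is a $3$-dependent random field.

We use two published results. The first is Theorem 2.6 of Chen and Shao (2004). If $(F_\bk)$ is a centered $3$-dependent field whose sum has variance $s^2>0$, then
\begin{equation}\label{CS}
\sup_z\Big|P\Big\{\sum F_\bk\le sz\Big\}-\Phi(z)\Big|\le C_ds^{-3}\sum\E|F_\bk|^3 .
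\end{equation}
The second concerns the maximal correlation of two random elements, which is the supremum of the correlations between square integrable functions of them. For independent pairs $(O_i,O_i')$, the maximal correlation of $(O_i)_{i\le n}$ and $(O_i')_{i\le n}$ equals the largest maximal correlation of a single pair (Witsenhausen, 1975).

\begin{lemma}\label{l:local}
Let $(F_\bk)$ be local.

\textup{(i)} $\Var(\sum F_\bk)\le C_d\sum\Var(F_\bk)$. In particular, suppose that $D(x)$ depends only on the observations in the window of $x$ and vanishes off a fixed bounded set. Then
\begin{equation}\label{varD}
\Var\Big(h^{-d/2}\int D\Big)\le C_d\int\E D^2 .
\end{equation}

\textup{(ii)} If $\sum\E|F_\bk|=O(1)$ and $\sum\E(|F_\bk|-\epsilon)_+\to0$ for every $\epsilon>0$, then $\sum(F_\bk-\E F_\bk)\pto0$.
\end{lemma}

\begin{proof}
(i) After splitting the indices into $4^d$ classes, we may assume that the sets $I_\bk^*$ are disjoint. At most one of them has probability $\pi_\bk>1/2$, and we split that one off too. Let $u(O_{i\bk})$ and $u'(O_{i\bl})$ be square integrable, with $\bk\ne\bl$. Subtract constants so that both vanish at the dummy symbol. Then $uu'=0$ and
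\[
(\E u)^2\le\pi_\bk\E u^2\le2\pi_\bk\Var(u).
\]
So their correlation is at most $2\sqrt{\pi_\bk\pi_\bl}$ in absolute value. By Witsenhausen's theorem, the same bound holds for $F_\bk$ and $F_\bl$. The covariances therefore sum to at most
\[
2\Big(\sum\sqrt{\pi_\bk\Var(F_\bk)}\Big)^2\le2\sum\Var(F_\bk).
\]
For \eqref{varD}, take $F_\bk=h^{-d/2}\int_{I_\bk}D$ and use the Cauchy--Schwarz inequality.

(ii) Clip each $F_\bk$ to $[-\epsilon,\epsilon]$. This changes the sum by $o(1)$ in $L_1$. By (i), the clipped sum has variance $O(\epsilon)$.
\end{proof}

Put $v_n\equiv\Var(U_n|\X)$ and $\bar v_n\equiv\E v_n$. The $Y_i$ are independent given $\X$, so
\begin{equation}\label{mu}
\mu_j(x)\equiv\E[G_j(x)|\X]=\sum_i\E[y_{ji}(x)|X_i]\,\E[W(y_j(x)^{(i)})|\X].
\end{equation}
Let $\mu\equiv\sum_j\mu_jw_j$ and $\beta_n\equiv\theta^{-1}\sum_j\int\E|\mu_j|w_j$. When $|x-x'|>h$, the variables $H(x)$ and $H(x')$ are independent given $\X$. Hence
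\begin{equation}\label{vhat}
\E[\hat v_n|\X]=v_n+\frac1{\theta h^d}\iint_{|x-x'|\le h}\mu(x)\mu(x')dxdx'.
\end{equation}
In the least favorable case, every $\mu_j$ vanishes. Under $H_0$ with $K\ge0$, every $\mu_j$ is nonpositive, and therefore
\begin{equation}\label{sign}
\E[U_n|\X]\le0,\qquad\E[\hat v_n|\X]\ge v_n,\qquad\E U_n=-\sqrt{N_n}\,\beta_n .
\end{equation}

\begin{lemma}\label{l:clt}
\textup{(i)} $\Var(U_n)=O(1)$, $v_n-\bar v_n\pto0$ and $\hat v_n-\E\hat v_n\pto0$.

\textup{(ii)} If $\bar v_n\to v>0$, then $U_n-\E[U_n|\X]\dto N(0,v)$.

\textup{(iii)} If $\beta_n\to0$, then $\E\hat v_n-\bar v_n\to0$ and $\E[U_n|\X]-\E U_n\pto0$.
\end{lemma}

\begin{proof}
Let $U_\bk$ and $\bar U_\bk$ be $(\theta h^d)^{-1/2}$ times the integrals over $I_\bk$ of $H$ and $|H|$, respectively. For every $s\ge0$,
\[
\bar U_\bk\le sN_n^{-1/2}+\Big(\theta^{-1}\int_{I_\bk}(|H|-s)_+^2\Big)^{1/2}.
\]
Since $N_n\to\infty$, Lemma \ref{l:ui} gives
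\begin{equation}\label{lind}
\sum\E\bar U_\bk^2=O(1),\qquad\sum\E[\bar U_\bk^21\{\bar U_\bk>\epsilon\}]\to0\quad\text{for every }\epsilon>0.
\end{equation}

(i) The first claim follows from \eqref{varD}. Write $\hat v_n=\sum F_\bk$, where $F_\bk$ is the part of the double integral with $x\in I_\bk$. This family is local, and $|F_\bk|\le\bar F_\bk\equiv3^d\sum_{|\bl-\bk|\le1}\bar U_\bl^2$. Likewise, $v_n$ is the sum of the local family $\sum_{|\bl-\bk|\le1}\Cov(U_\bk,U_\bl|\X)$, whose terms are bounded by $\E[\bar F_\bk|\X]$ in absolute value. By \eqref{lind} and Jensen's inequality, Lemma \ref{l:local}(ii) applies to both families.

(ii) Choose $\epsilon=\epsilon(n)\to0$ so slowly that \eqref{lind} still holds, and put $U_\bk'\equiv U_\bk1\{\bar U_\bk\le\epsilon\}$. The conditional variance of $\sum(U_\bk-U_\bk')$ has expectation $o(1)$. Hence $\Var(\sum U_\bk'|\X)\pto v$. Since $\sum\E|U_\bk'|^3=O(\epsilon)$, the claim follows from \eqref{CS}, applied given $\X$.

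(iii) We have $\mu^2\le2s|\mu|+4(|\mu|-s)_+^2$. By Jensen's inequality and Lemma \ref{l:ui}, it follows that $\theta^{-1}\int\E\mu^2\to0$. Now use \eqref{vhat}, and \eqref{varD} with $D=\theta^{-1/2}\mu$.
\end{proof}

Suppose next that $\lambda\to\infty$, and put $\ell_j(x)\equiv\sum_i\E[y_{ji}^2(x)(|y_{ji}(x)|\wedge1)]$. Call a sequence $x_n\in\cS_j$ \emph{regular} if $b_j(x_n)=O(1)$ and $\ell_j(x_n)\to0$. Along such a sequence Lindeberg's condition holds, so $\max_i|y_i|\pto0$ and $V^2-\rho_n^2\pto0$. By \eqref{exp}, and by Lemma \ref{l:mom}(ii) with $\tau_2(1)\le\ell$,
\begin{equation}\label{reg}
G-(S_+^p-c_p\rho_n^p)\pto0\quad\text{and}\quad G^2\text{ is uniformly integrable.}
\end{equation}
The functions $b_j$ are bounded in measure, and Assumption \ref{a:mom}(i) gives
\[
\int\ell_j\le C\E[Y_j^2(|Y_j|\lambda^{-1/2}\wedge1)]\to0.
\]
So a regular sequence can be chosen from any subsets of $\cS_j$ whose measures stay away from zero. Consequently, a function that tends to zero along all regular sequences and subsequences tends to zero in measure. The same reasoning applies to pairs $(x,x+uh)$. It also allows us to require of the chosen points any other convergence that holds in measure.

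\begin{lemma}\label{l:dense}
Suppose that $\lambda\to\infty$ and $\beta_n\to0$. Then $\liminf\bar v_n>0$. If the functions $\rho_{jk}$ converge in $L_1$, then $\bar v_n\to\sigma^2$, with $\sigma^2$ computed from their limits.
\end{lemma}

\begin{proof}
The element $\zeta_j(x)\equiv h^{-d/2}Y_jK((x-X)/h)$ of $L_2(P)$ has norm $\rho_{jn}(x)$. Let $t_{jk}(x,x')$ be the cosine of the angle between $\zeta_j(x)$ and $\zeta_k(x')$, taken to be zero if either vanishes. We first show that
\begin{equation}\label{pair}
\E[G_j(x)G_k(x')]-\rho_{jn}^p(x)\rho_{kn}^p(x')\gamma(t_{jk}(x,x'))\to0
\end{equation}
along pairs of regular sequences with $\E G_j(x)\to0$ and $\E G_k(x')\to0$.

Pass to a subsequence along which $t_{jk}$ converges and, at each of the two points, $\rho_n$ and $\E S$ have limits $\rho_0\ge0$ and $-s\in[-\infty,0]$. By \eqref{reg} and Lindeberg's theorem (or Chebyshev's inequality if $s=\infty$),
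\[
0=\lim\E G=\E(\rho_0Z-s)_+^p-c_p\rho_0^p .
\]
Thus $s=0$ or $\rho_0=0$. If $\rho_0=0$ at either point, then $G\to0$ in $L_2$ there, and both terms of \eqref{pair} tend to zero. Otherwise $s=0$ at both points, and \eqref{pair} follows from \eqref{reg} and the bivariate Lindeberg theorem.

Because $\beta_n\to0$, we have $\E G_j\to0$ in measure on $\cS_j$. So \eqref{pair} holds in measure in $(x,u)$, where $x'=x+uh$. Both of its terms are bounded by $Cb_j^p(x)b_k^p(x')$. By \eqref{bui}, Vitali's theorem and Lemma \ref{l:clt}(iii),
\begin{equation}\label{gauss}
\bar v_n=\sum_{j,k}\int\!\!\int_{|u|\le1}\gamma(t_{jk}(x,x+uh))\,(\rho_{jn}^pw_j)(x)\,(\rho_{kn}^pw_k)(x+uh)\,du\,dx+o(1).
\end{equation}
If the $\rho_{jk}$ converge in $L_1$, continuity of translation gives
\[
\E[\zeta_j(x)\zeta_k(x+uh)]\to\rho_{jk}(x)\frac{\int K(z)K(z+u)dz}{\int K^2}\quad\text{in }L_1.
\]
It also gives $\rho_{kn}(x+uh)\to\rho_k(x)$ and $w_k(x+uh)\to w_k(x)$ in measure. Vitali's theorem then yields $\bar v_n\to\sigma^2<\infty$.

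For the lower bound, use the Hermite expansion $\gamma(s)=\sum_{l\ge1}\eta_l^2s^l$, in which
\[
\eta_2=\E[Z_+^p(Z^2-1)]/\sqrt2=pc_p/\sqrt2>0.
\]
The kernel $t_{jk}(x,x')$ vanishes for $|x-x'|>h$, and its $l$th power is an inner product of tensor powers. So each $l$ makes a nonnegative total contribution to \eqref{gauss}. For $l=2$ the integrand is itself nonnegative, and we may keep only the term $k=j$, with $j$ as in \eqref{mass}. Now
\[
\int\|\zeta_j(x)-\zeta_j(x+uh)\|^2dx=\E Y_j^2\int\{K(z)-K(z+u)\}^2dz,
\]
which is uniformly small for small $u$. Hence there is a $u_0>0$ with the following property for $|u|\le u_0$ and large $n$. On a subset of measure at least $\epsilon/2$ of the set in \eqref{mass},
\[
\|\zeta_j(x)-\zeta_j(x+uh)\|\le\epsilon/2\quad\text{and}\quad w_j(x+uh)\ge\epsilon/2.
\]
On this subset, $\rho_{jn}(x+uh)\ge\epsilon/2$ and $t_{jj}^2(x,x+uh)\ge3/4$. Thus $\liminf\bar v_n>0$.
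\end{proof}

\begin{lemma}\label{l:sparse}
Suppose that $H_0$ and Assumption \ref{a:sparse} hold, $\lambda=O(1)$ and $\beta_n\to0$. Then $\liminf\bar v_n>0$.
\end{lemma}

\begin{proof}
Here $\theta\asymp\lambda^2$, and \eqref{count} holds. Let $G_j^m\equiv\sum_i\E[y_{ji}|X_i]W(y_j^{(i)})$, and let $U_n^m$ be $U_n$ with $G_j^m$ in place of $G_j$. Then $-C\nu_0^p1\{\nu_0\ge2\}\le G_j^m\le0$, so $\theta^{-1}\E|G_j^m|^k\le C_k$. Also $\theta^{-1}\sum_j\int\E|G_j^m|w_j=\beta_n\to0$. By interpolation between $k=1$ and $k=3$, the bounded function $\theta^{-1}\E(G_j^m)^2$ tends to zero in measure on $\cS_j$. Hence $\Var(U_n^m)\to0$ by \eqref{varD}.

It remains to bound the expected conditional variance of
\[
U_n^0\equiv U_n-U_n^m=\kappa_n\sum_i\sum_j\{Y_{ji}-m_j(X_i)\}A_{ji},
\]
where
\[
\kappa_n^2\equiv\frac{h^d}{\theta(\lambda\vee1)}\asymp\frac1{n\lambda},\qquad
A_{ji}\equiv h^{-d}\int K\Big(\frac{x-X_i}h\Big)W(y_j(x)^{(i)})w_j(x)dx .
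\]
Since $A_{ji}$ does not involve $Y_i$,
\[
\E[U_n^0|\X,Y_i]=\kappa_n\sum_j\{Y_{ji}-m_j(X_i)\}\E[A_{ji}|\X].
\]
These projections are orthogonal given $\X$. Moreover, $A_{j1}=0$ unless $X_1$ and another design point lie in $\cS_j^\varepsilon$ within distance $h$ of each other. This event has probability at most $C\lambda$. By Assumption \ref{a:sparse} and the Cauchy--Schwarz inequality, for each $j$,
\begin{equation}\label{proj}
\E\Var(U_n^0|\X)\ge c\lambda^{-1}\E\big[(\E[A_{j1}|\X])^2\big]\ge c\lambda^{-2}(\E A_{j1})^2 .
\end{equation}
Independence and $f\ge c$ give $\E A_{j1}\ge c\int\E W(y_j(x)^{(1)})w_j(x)dx$. Keep only the event that exactly one of $X_2,\dots,X_n$ lies in the window of $x$. At a vector with a single nonzero entry $y$, the value of $W$ is $(|y|\wedge B)^{p-1}\psi(\pm1)$. This is at least $c_ty^{2p}$ when $|y|\le t\|K\|_\infty$. As $(1-Ch^d)^{n-2}\ge c$, H\"older's inequality gives
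\begin{align*}
\E A_{j1}&\ge c_t\lambda\int h^{-d}\E\big[|Y_jK((x-X)/h)|^{2p}1\{|Y_j|\le t\}\big](w_j\wedge1)dx\\
&\ge c_t\lambda\Big(\int\rho_{jn}^2(w_j\wedge1)-C\E[Y_j^21\{|Y_j|>t\}]\Big)_+^p .
\end{align*}
Take $j$ as in \eqref{mass}, and take $t$ large. Then $\E A_{j1}\ge c\lambda$, and \eqref{proj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
For fixed $n$, $W$ is bounded, so all the moments involved exist. The two identities follow from \eqref{mu} and \eqref{vhat}, and $\beta_n=0$. Part (i) follows from Lemmas \ref{l:clt} and \ref{l:dense}.

For (ii), suppose first that $n^2h^d\to\infty$. Every subsequence has a further subsequence along which $\bar v_n$ converges and either $\lambda\to\infty$ or $\lambda=O(1)$. The limit of $\bar v_n$ is positive by Lemma \ref{l:dense} or Lemma \ref{l:sparse}. Lemma \ref{l:clt} then gives $\tilde T_n\dto N(0,1)$.

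Conversely, suppose that $n^2h^d=O(1)$ along a subsequence. With probability at least $\prod_{i<n}(1-Cih^d)\ge c$, no two design points in $\bigcup_j\cS_j^\varepsilon$ are within distance $h$. On that event, $H=0$ and $\tilde T_n=0$. So $\tilde T_n$ has no normal limit.
\end{proof}

\subsection{Proofs of the Other Theorems}

\begin{proof}[Proof of Theorem \ref{t:size}]
Write $z=z_{1-\alpha}\ge0$. By Lemmas \ref{l:dense} and \ref{l:sparse}, $\liminf(\bar v_n+\beta_n)>0$ along every sequence in $\cP_0$. Hence there is a $c_0>0$ such that, for large $n$, every $P\in\cP_0$ has $\beta_n\ge2c_0$ or $\bar v_n\ge2c_0$. In the first case, \eqref{sign}, Lemma \ref{l:clt}(i) and Chebyshev's inequality give
\[
P\{\tilde T_n>z\}\le P\{U_n>0\}\le C/N_n .
\]
So assume that $\bar v_n\ge2c_0$, as is always the case on $\cP_{00}$. Along any subsequence with $\bar v_n\to v$, Lemma \ref{l:clt} and \eqref{sign} give
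\[
U_n\le U_n-\E[U_n|\X]\dto N(0,v),\qquad\hat v_n\ge v+o_P(1).
\]
Both inequalities are equalities on $\cP_{00}$. This proves the assertions with $\epsilon_n\to0$.

Under the additional conditions, Lemma \ref{l:mom}(ii) and \eqref{tau} give $\int\E|H|^k\le C\theta$ for $k=3,4$. In the notation of the proof of Lemma \ref{l:clt}, H\"older's inequality then yields
\[
\sum\E\bar U_\bk^3\le CN_n^{-1/2},\qquad\sum\E\bar F_\bk^2\le CN_n^{-1}.
\]
Let $F_\bk'$ be $F_\bk$ clipped to $[-1,1]$, and put
\[
\Delta\equiv\hat v_n-\E[\hat v_n|\X],\qquad\Delta'\equiv\sum(F_\bk'-\E[F_\bk'|\X]).
\]
By Lemma \ref{l:local}(i) and $|F_\bk-F_\bk'|\le F_\bk^2$, each of $\Var(v_n)$, $\E\Delta^2$, $\E(\Delta')^2$ and $\E|\Delta-\Delta'|$ is at most $C/N_n$. Thus, outside an event of probability $O(N_n^{-1/2})$, we have $v_n\ge c_0$ and $\Delta^2+|\Delta-\Delta'|\le N_n^{-1/2}$. There, with $s\equiv v_n^{1/2}$,
\[
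|\hat v_n|^{1/2}\ge(s^2+\Delta)^{1/2}=s+\Delta'/(2s)+O(N_n^{-1/2}),
\]
with equality on $\cP_{00}$. Put $Z_n\equiv U_n-\E[U_n|\X]-z\Delta'/(2s)$. Outside the exceptional event, rejection implies $Z_n>zs-CN_n^{-1/2}$. On $\cP_{00}$, rejection is also implied by $Z_n>zs+CN_n^{-1/2}$.

Condition on a design with $v_n\ge c_0$. Then $Z_n$ is the sum of a centered $3$-dependent field. Its conditional standard deviation $s'$ satisfies $|s'-s|\le C\Var(\Delta'|\X)^{1/2}$. By \eqref{CS},
\[
\big|P\{Z_n>zs\pm CN_n^{-1/2}|\X\}-\alpha\big|
\le C\Big(\sum\E[\bar U_\bk^3+\bar F_\bk^2|\X]+\Var(\Delta'|\X)^{1/2}+N_n^{-1/2}\Big).
\]
Here we used $|F_\bk'|^3\le\bar F_\bk^2$, and the bound is trivial if $|s'-s|>s/2$. The right side has expectation $O(N_n^{-1/2})$, which is the stated rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:power}]
(i) Now $b_j^2\le1+\rho_{jn}^2+C\lambda$. Lemma \ref{l:mom}(ii), which does not use \eqref{stand}, gives $\int\E H^2\le C\lambda^p$. Hence $|\hat v_n|=O_P(\lambda^p)$. In $dx\otimes P$ measure on $\cS_j$, we have $\max_i|y_{ji}|\to0$, $\lambda^{-1/2}V_j\to0$ and $\lambda^{-1/2}S_j=\hat g_{jn}\to g_j$. By \eqref{exp}, $\lambda^{-p/2}H\to\sum_j(g_j)_+^pw_j$ in measure. The $L_2$ bound makes this convergence hold in $L_1$. So $h^{d/2}\lambda^{-p/2}U_n$ has a positive limit in probability, and $\tilde T_n\pto\infty$.

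(ii) We have $\E S_j(x)=h^{d/2}\int\delta_j(x-uh)K(u)du$, so \eqref{stand} holds. By \eqref{mu} and Lemma \ref{l:mom}(i), $\E|\mu_j|\le Ch^{d/2}b_j^{p-1}$, so $\beta_n\to0$. Lemmas \ref{l:clt} and \ref{l:dense} give $U_n-\E U_n\dto N(0,\sigma^2)$ and $\hat v_n\pto\sigma^2>0$. By independence,
\[
\E U_n=\sum_j\int\Big(\int\delta_j(x-uh)K(u)du\Big)\E W(y_j(x)^{(1)})\,w_j(x)dx .
\]
Along regular sequences with $\rho_n\to\rho_0>0$, the variable $W(y^{(1)})$ is bounded in $L_2$ and converges in law to $\rho_0^{p-1}\psi(Z)$. Integration by parts gives $\E\psi(Z)=\E[Z(Z_+^p-c_p)]=c_{p+1}$. Hence $\E W(y_j^{(1)})\to c_{p+1}\rho_j^{p-1}$ in measure on $\cS_j$. It is bounded by $Cb_j^{p-1}$, so Vitali's theorem gives $\E U_n\to c_{p+1}\sum_j\int\delta_j\rho_j^{p-1}w_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:old}]
Assumption \ref{a:mom} holds for $\cP=\{P\}$. We have $b_j\le C$ and $\rho_{jn}\ge c$ on $\cS_j$, and $\sigma_n\to\sigma$ by dominated convergence. For $\lambda\ge1$, $\Gamma_n=h^{-d/2}\sum_j\int(S_j)_+^pw_j$ and $\hat\rho_{jj}=V_j^2$. The weak law of large numbers along regular sequences gives $\hat\rho_{jk}\to\rho_{jk}$ in $dx\otimes P$ measure on $\cS_j\cap\cS_k$. Since $\omega$ is bounded and continuous,
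\begin{equation}\label{sighat}
\hat\sigma_n\pto\sigma\quad\text{whenever}\quad\sum_j\int(V_j^p-\rho_{jn}^p)^2w_j^2\pto0 .
\end{equation}

(i) Put $D\equiv S_+^p-c_p\rho_n^p-G$. By Lemma \ref{l:mom}(i), $S_+\le CR+2L_b$. The same lemma bounds $\E L_b^{2p}$ by $C\ell$ if $p=1$ and by $C\lambda^{1-p}$ if $p>1$. Together with \eqref{reg}, this shows that $\E D^2$ is bounded and tends to zero in measure. Apply \eqref{varD} to $Dw$, and recall that $\E U_n=0$.

(ii) The estimates below hold in the least favorable case, and also under $H_0$ with $K\ge0$. We have $\sum_i\E|y_i|^3\le C\lambda^{-1/2}=o(h^{d/2})$. Put
\[
t_n\equiv h^{-d/(2p)},\qquad\Omega_n\equiv\Big\{\|K\|_\infty\max_{i,j}|Y_{ji}|\le t_n\sqrt\lambda\Big\}.
\]
Since $\lambda h^d\to\infty$ and $q\ge4p/(p+1)$,
\begin{equation}\label{Om}
P(\Omega_n^c)\le Ct_n^{2p-q}\lambda^{1-q/2}=o\big(h^{d\{q(p+1)/(2p)-2\}}\big)=o(1).
\end{equation}
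Let $\mathcal E(x)$ be the event $\max_i|y_i|>B\wedge1$. Its indicator is at most $C\sum_i|y_i|^3$. By Lemma \ref{l:mom}(i),
\begin{equation}\label{big}
\E\big[1_{\Omega_n\cap\mathcal E(x)}(R^2+L_b)^k\big]\le C\lambda^{-1/2}+Ct_n^{(k-q)_+}\lambda^{1-q/2}.
\end{equation}
By the calculation in \eqref{Om}, this is $o(h^{d/2})$ for $k=p$ and $o(1)$ for $k=2p$. Note that $|G|+S_+^p+V^p\le C(R^2+L_b)^p$.

Off $\mathcal E(x)$, \eqref{exp} gives
\[
|G-(S_+^p-c_pV^p)|\le CR^{p-1}\Big(\sum_i|y_i|^3+1\{V^2<\rho_n^2/2\}\Big).
\]
The sum $\sum_i\{y_i^2\wedge(t^2/\lambda)\}$ has mean at least $\rho_n^2-C/t$ and variance at most $Ct^2/\lambda$. Taking $t$ large and fixed gives $P\{V^2<\rho_n^2/2\}\le C/\lambda$. By \eqref{R} and the Cauchy--Schwarz inequality, the last display has expectation $O(\lambda^{-1/2})$. Integrating over $x$ and using \eqref{big}, we obtain
\begin{equation}\label{equiv}
\Gamma_n-\hat a_n=U_n+o_P(1).
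\end{equation}

Next put $\check V^2\equiv\sum_i(y_i^2\wedge1)$. Then $0\le\rho_n^2-\E\check V^2\le C\lambda^{-1/2}$. By Rosenthal's inequality, $\E|\check V^2-\rho_n^2|^k\le C_k\lambda^{-1/2}$ for all $k\ge2$. Since $\rho_n\ge c$, a Taylor expansion gives
\[
|\E\check V^p-\rho_n^p|+\E(\check V^p-\rho_n^p)^2\le C\lambda^{-1/2}.
\]
By \eqref{varD}, $h^{-d/2}\int(\check V^p-\rho_n^p)w\pto0$. We have $\check V\le V$, with equality off $\mathcal E(x)$. So \eqref{big} with $k=p$ gives $\hat a_n-a_n\pto0$. With $k=2p$, it gives $\hat\sigma_n\pto\sigma$ through \eqref{sighat}. The least favorable case now follows from \eqref{equiv} and Theorem \ref{t:clt}.

Under $H_0$, pass to a subsequence along which $\beta_n$ converges. If the limit is positive, then $U_n\pto-\infty$ by \eqref{sign} and Lemma \ref{l:clt}(i). If it is zero, then $U_n\le U_n-\E[U_n|\X]\dto N(0,\sigma^2)$ by Lemmas \ref{l:clt} and \ref{l:dense}. In both cases, \eqref{equiv} gives the bound on the rejection probability.

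(iii) Since $\E V^2=\rho_n^2$ and $\Var(V^2)\le C/\lambda$,
\begin{equation}\label{EV}
2\rho_n(\rho_n-\E V)=\E(V-\rho_n)^2\le C/\lambda=o(h^{d/2}).
\end{equation}
By \eqref{varD} and \eqref{sighat}, $\hat a_n-a_n\pto0$ and $\hat\sigma_n\pto\sigma$. In view of (i), it suffices to show that $|\E S_+-c_1\rho_n|\le C/\lambda$.

Let $\varphi$ be the characteristic function of $y_1$. As $\E S_+=\E|S|/2$,
\[
\E S_+-c_1\rho_n=\frac1\pi\int_0^\infty\frac{e^{-\rho_n^2t^2/2}-\operatorname{Re}\varphi(t)^n}{t^2}dt .
\]
Put $T\equiv\epsilon\sqrt\lambda$ for a small fixed $\epsilon$. For $|t|\le T$,
\[
n\log\varphi(t)=-\rho_n^2t^2/2-\mathrm i\,n\E y_1^3\,t^3/6+O(t^4/\lambda),\qquad n\E y_1^3=O(\lambda^{-1/2}).
\]
Taking the real part of $\varphi^n$, we see that the numerator is at most $C\lambda^{-1}(t^4+t^6)e^{-ct^2}$ in absolute value. So this range contributes $O(1/\lambda)$.

For the remaining range, use $|\varphi|^n\le\chi\equiv\exp\{-n(1-|\varphi|^2)/2\}$. The function $\chi$ is a nonnegative compound Poisson characteristic function, and $\chi(t)\le e^{-ct^2}$ for $|t|\le T$. The triangular function has a nonnegative Fourier transform. Hence, for every $s$,
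\[
\int(1-|t-s|/T)_+\chi(t)dt\le\int(1-|t|/T)_+\chi(t)dt\le C.
\]
Thus $\chi$ has integral at most $C$ over any interval of length $T$, and $\int_T^\infty\chi(t)t^{-2}dt\le C/\lambda$. The Gaussian term satisfies the same bound.

(iv) Let $J=1$, let $X$ be uniform on $\mathcal X=[0,1]^d$, and let $K$ and $w_1$ be the indicators of $[-1/2,1/2]^d$ and $[1/4,3/4]^d$. Let $Y$ be independent of $X$, with mean zero and variance one. Take $Y$ standard normal if $p=1$, and bounded with $\E Y^3>0$ if $p>1$. Then $\rho_n=1$ and $\E|V^2-1|^k=O(\lambda^{-k/2})$ for $k\ge2$. Hence $\E V^p=1+O(1/\lambda)$, $\Var(\hat a_n)\to0$ and $\hat\sigma_n\pto\sigma$. By (i), it remains to compute $\E(S_+^p-c_pV^p)$ and $\E S_+^p-c_p$. Neither depends on $x\in\cS_1$.

Let $p=1$. Then $\E S_+=c_1\E(\nu_0/\lambda)^{1/2}$. The variables $\nu_0/\lambda$ and $V^2$ have mean one, and their variances are asymptotic to $1/\lambda$ and $3/\lambda$. The identity in \eqref{EV}, the delta method and the fourth moment bounds give
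\[
1-\E(\nu_0/\lambda)^{1/2}\sim\frac1{8\lambda},\qquad1-\E V\sim\frac3{8\lambda}.
\]
So $\E(S_+-c_1V)\sim c_1/(4\lambda)$ and $\E S_+-c_1\sim-c_1/(8\lambda)$. Since $h^{-d/2}/\lambda=\xi_n$, the claim follows.

Let $p>1$. By \eqref{stein}, $\psi$ is twice continuously differentiable. Also $\max|y_i|\le C\lambda^{-1/2}\le B$ for large $n$. Expanding \eqref{Wi} to second order gives, uniformly for bounded $z$,
\[
W(y^{(i)})=V^{p-1}\Big[\psi(z)-e_i\psi'(z)+\frac{e_i^2}2\{\psi''(z)+z\psi'(z)-(p-1)\psi(z)\}+o(e_i^2)\Big].
\]
Since $S\dto Z$, $V\pto1$ and $\sqrt\lambda\sum_iy_i^3\pto\E Y^3$,
\[
\sqrt\lambda\,(S_+^p-c_pV^p-G)\dto\tfrac12\E Y^3\{(p-1)\psi(Z)-Z\psi'(Z)-\psi''(Z)\}.
\]
The left side is bounded in $L_2$ by \eqref{exp}, and $\E G=0$. Integration by parts gives
\[
\E\psi''(Z)=\E[Z\psi'(Z)]=\E[(Z^2-1)\psi(Z)]=\tfrac13\E[(Z^3-3Z)Z_+^p]=\tfrac13(p-1)c_{p+1}.
\]
Therefore $\sqrt\lambda\,\E(S_+^p-c_pV^p)$ and $\sqrt\lambda\,(\E S_+^p-c_p)$ both tend to $(p-1)c_{p+1}\E Y^3/6>0$. Since $h^{-d/2}\lambda^{-1/2}=\xi_n$, the proof is complete.
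\end{proof}

\end{document}
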